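\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conj}{Conjecture A}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\d{\,\mathrm{d}}
\newcommand{\mv}{\mathbf{v}}
\newcommand{\mn}{\mathbf{n}}
\newcommand{\me}{\mathbf{e}}
\newcommand{\mF}{\mathbf{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^1}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Sharp rigidity of Euler flows in a punctured disk]{On the sharp rigidity of steady Euler flows in a punctured disk}
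\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady Euler flows in a disk which are tangent to the boundary and have no interior stagnation point, apart from one exceptional point $z$ where the flow may be singular. We prove that $z$ is the center and the flow is circular as soon as the velocity is $o(|x-z|^{-1/2})$. This proves in full a conjecture of Hamel and Nadirashvili on bounded flows, which Wang and Zhan had obtained for integrable vorticity. The rate is optimal: for every $z$ other than the center, we construct a non-circular flow whose speed is comparable to $|x-z|^{-1/2}$. When the streamlines close around $z$, the only obstruction to symmetry is the force that the fluid exerts on $z$. We also solve the corresponding free boundary problem. The rigidity results hold for continuous weak solutions with integrable vorticity away from $z$, and follow from a monotonicity formula along the streamlines.
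\end{abstract}

\maketitle
{\small\noindent{\bf Keywords:} Steady Euler flows, Circular flows, Isolated singularity, Monotonicity formula, Continuous Steiner symmetrization.}

\section{Introduction and Main results}

A steady ideal fluid in the plane, with velocity $\mv=(v_1,v_2)$ and pressure $P$, obeys the Euler equations
\begin{equation}\label{euler}
\mv\cdot\nabla\mv+\nabla P=0,\qquad \nabla\cdot\mv=0 .
\end{equation}
Its vorticity is $\omega=\partial_1v_2-\partial_2v_1$, and the zeros of $\mv$ are its stagnation points. The flow is \emph{circular} about a point $z$ if $\mv(x)\cdot(x-z)=0$ for all $x\ne z$. We write $B_r(z)$ for the open disk of center $z$ and radius $r$, and $\mn$ for the outward unit normal of the domain at hand. This paper determines how singular a flow in a disk may be at one point before it can cease to be circular.

\subsection{Flows in a disk with an exceptional point}

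Hamel and Nadirashvili showed that, under suitable bounds, a flow without stagnation points has the symmetry of its domain. They treated the strip, the half-plane and the plane in \cite{HN3,HN1}, and annular domains in \cite{HN}. In a disk, the tangency condition forces a zero or a singularity of $\mv$, and they conjectured that a single such point must be the center.

\begin{conj}[\cite{HN}, Conjecture 1.12]
Suppose that $D$ is an open disk, $z\in D$, and $\mv\in C^2(\overline D\setminus\{z\})$ is a bounded solution of \eqref{euler} in $D\setminus\{z\}$, tangent to $\partial D$ and nowhere zero in $\overline D\setminus\{z\}$. Then $z$ is the center of $D$ and $\mv$ is circular about $z$.
\end{conj}

The case in which $z$ is known to be the center is covered by \cite[Theorem 1.5]{HN}. Wang and Zhan \cite[Theorem 1.1]{WZ} established the conjecture under the extra hypothesis $\omega\in L^1(D)$, allowing stagnation points on $\partial D$, and asked whether this hypothesis can be dropped. Later rigidity theorems concern laminar flows in annuli \cite{DN,GXX}, analytic flows \cite{EHSX}, and vorticities of one sign in a disk \cite{FWZ}; see \cite{ASV,DER,FWXZ,Gom,Ruiz} for the plane and for exterior domains. These works treat flows without an interior singular point, and to our knowledge Conjecture A has remained open.

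We work in the following class.

\begin{definition}\label{def}
Let $D\subset\R^2$ be the interior of a $C^1$ Jordan curve and let $z\in D$. A \emph{flow in $D\setminus\{z\}$} is a field $\mv\in C(\overline D\setminus\{z\})$ such that
\begin{itemize}
\item[(i)] $\nabla\cdot(\mv\otimes\mv)+\nabla P=0$ and $\nabla\cdot\mv=0$ in the sense of distributions in $D\setminus\{z\}$, for some $P$;
\item[(ii)] $\mv\cdot\mn=0$ on $\partial D$;
\item[(iii)] $\omega\in L^1(D\setminus\overline{B_r(z)})$ for every $r>0$.
\end{itemize}
\end{definition}

Condition (iii) imposes nothing at $z$. Every solution of \eqref{euler} of class $C^1(\overline D\setminus\{z\})$ which is tangent to $\partial D$ is a flow in this sense. Our main result reads as follows.

\begin{theorem}\label{th1}
Let $D$ be an open disk centered at the origin, let $z\in D$, and let $\mv$ be a flow in $D\setminus\{z\}$ with $|\mv|>0$ in $D\setminus\{z\}$. If
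\begin{equation}\label{G}
\liminf_{r\to0}\ \frac1r\int_{B_r(z)\setminus B_{r/2}(z)}|\mv|^2\d x=0,
\end{equation}
then $z=0$ and $\mv$ is circular about the origin.
\end{theorem}

Condition \eqref{G} holds if $|\mv(x)|=o(|x-z|^{-1/2})$. By the Cauchy--Schwarz inequality, it also holds if $\mv\in L^4(D)$.

\begin{corollary}\label{cor}
Conjecture A is true. It remains true if $C^2$ is replaced by $C^1$, stagnation points are allowed on $\partial D$, and boundedness is replaced by $\mv\in L^4(D)$ or by $|\mv(x)|=o(|x-z|^{-1/2})$ as $x\to z$.
\end{corollary}

\begin{example}
The circular flow $\mv(x)=(2+\sin(1/|x|))(-x_2,x_1)/|x|$ satisfies the hypotheses of Conjecture A with $z=0$. Its vorticity contains the term $-|x|^{-2}\cos(1/|x|)$ and is not integrable.
\end{example}

Our second result shows that the growth condition is optimal, wherever the off-center point is placed.

\begin{theorem}\label{th2}
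Let $D$ be an open disk centered at the origin and let $z\in D\setminus\{0\}$. There is a flow $\mv\in C^\infty(\overline D\setminus\{z\})$ in $D\setminus\{z\}$, not circular about the origin, such that for some $C>1$
\begin{equation*}
C^{-1}|x-z|^{-1/2}\le|\mv(x)|\le C|x-z|^{-1/2},\qquad -C|x-z|^{-3/2}\le\omega(x)\le0
\end{equation*}
for all $x\in\overline D\setminus\{z\}$.
\end{theorem}

Thus in Corollary \ref{cor} one can replace neither $o$ by $O$, nor $L^4$ by $L^p$ with $p<4$. These flows have finite energy and an integrable vorticity of one sign, so such properties cannot substitute for \eqref{G}.

The exponent $1/2$ has a mechanical origin. Consider the condition
\begin{equation}\label{H}
\liminf_{r\to0}\int_{\partial B_r(z)}|\mv\cdot\mn|\dH=0 ,
\end{equation}
which is much weaker than \eqref{G}. With a limit in place of the lower limit, it was introduced in \cite{HN}. We shall see that, in the absence of stagnation points, \eqref{H} makes all streamlines close around $z$, and that $P$ is then continuous in $D\setminus\{z\}$. The \emph{force} exerted by the fluid on $z$ is
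\begin{equation}\label{force}
\mF=-\int_{\partial B_r(z)}\big(P\mn+(\mv\cdot\mn)\mv\big)\dH .
\end{equation}
It does not depend on the small radius $r$. Since it is quadratic in the velocity, a nonzero force requires a speed of order at least $r^{-1/2}$ at distance $r$.

\begin{theorem}\label{th3}
Let $D$ be an open disk centered at the origin, let $z\in D$, and let $\mv$ be a flow in $D\setminus\{z\}$ satisfying \eqref{H} and $|\mv|>0$ in $D\setminus\{z\}$.
\begin{itemize}
\item[(a)] If $z=0$, then $\mv$ is circular about the origin and $\mF=0$.
\item[(b)] If $z\ne0$, then $\mF=\kappa z$ for some $\kappa>0$.
\end{itemize}
\end{theorem}

\begin{example}
In the unit disk of $\mathbb C$, the point vortex with stream function $\ln|1-\bar zx|-\ln|x-z|$ satisfies these hypotheses. For $z\neq0$, part (b) expresses the familiar attraction of a pinned vortex to the wall.
\end{example}

\begin{remark}
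Part (a) extends \cite[Theorem 1.5]{HN}, where $\mv$ is of class $C^2$ and does not vanish identically on $\partial D$. Whether \eqref{H} is optimal in part (a) is a separate question raised in \cite{HN}, which we do not settle.
\end{remark}

\subsection{Flows with constant speed on the boundary}

When the boundary is free and the speed is constant on it, the force vanishes automatically, and \eqref{H} alone gives rigidity.

\begin{theorem}\label{th4}
Let $D$ be the interior of a $C^1$ Jordan curve, let $z\in D$, and let $\mv$ be a flow in $D\setminus\{z\}$ satisfying \eqref{H} and $|\mv|>0$ in $D\setminus\{z\}$. If $|\mv|$ equals a constant $c\ge0$ on $\partial D$, then $D$ is a disk centered at $z$ and $\mv$ is circular about $z$.
\end{theorem}

For $C^2$ domains and $\mv\in C^2(\overline D)$, this is \cite[Theorem 1.10]{HN} when $c>0$ and \cite[Theorem 1.11]{WZ} when $c=0$. Theorem \ref{th4} allows singular flows, including point vortices.

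\subsection{Sketch of the proof}

As in \cite{HN,WZ}, the stream function $u$ solves an equation $\Delta u+f(u)=0$ in $D\setminus\{z\}$. We have no control on $f$ near the value taken by $u$ at $z$, so we use a quantity in which $f$ does not appear. A point $x$ of the streamline $\{u=t\}$ with $\partial_1u(x)\neq0$ is an endpoint of a horizontal chord of $\{u>t\}$. Let $m(x)$ be the abscissa of the midpoint of this chord. We prove that, for a bounded nondecreasing $C^1$ function $\phi$,
\begin{equation*}
J_\phi(t)=\int_{\{u=t\}}\phi(m)\,|\mv|^2\,n_1\dH
\end{equation*}
is nondecreasing in $t$. If $\phi(0)=0$, then $J_\phi$ tends to $0$ at the wall of the disk. If $\phi$ is constant near $z_1$, then $J_\phi$ equals $2\phi(z_1)F_1$ near $z$, however singular the flow is. So if $\mF=0$, then $J_\phi$ is constant, and this forces symmetry.

The monotonicity is an infinitesimal version of the continuous Steiner symmetrization of Brock \cite{Bro0,Bro1}, which is also the tool of \cite{WZ} and which was localized between level curves in \cite{FWZ}. Brock's symmetrization moves a chord with velocity $-m$; see \cite{Soly} for another variant. Carrillo, Hittmeir, Volzone and Yao \cite{Car} use the velocity $-\operatorname{sgn}m$ and differentiate an interaction energy pair of intervals by pair of intervals. We borrow this computation, together with the approximation of the Laplacian by the heat kernel, as in the proof of the P\'olya--Szeg\H{o} inequality in \cite{Lieb}. The new point is to use a velocity $-\phi(m)$ which is a rigid translation near the singularity, so that only the force survives there.

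For Theorem \ref{th2} we start from a point vortex at $z$ and replace a very small core by a homogeneous flow of degree $-1/2$. These homogeneous flows belong to the family classified by Luo and Shvydkoy \cite{LS}. Their streamlines are ellipses with a focus at $z$, and the eccentricity is the parameter that balances the attraction of the wall.

Section \ref{s2} describes the streamlines and the force, and Section \ref{s3} proves the monotonicity formula. Theorems \ref{th1}, \ref{th3} and \ref{th4} are proved in Section \ref{s4}, and Theorem \ref{th2} in Section \ref{s5}.

\section{Preliminary results}\label{s2}

In this section and the next, $D$ is the interior of a $C^1$ Jordan curve, and $\mv$ is a flow in $D\setminus\{z\}$ satisfying \eqref{H} and $|\mv|>0$ in $D\setminus\{z\}$. We shall apply the divergence theorem to continuous fields with integrable divergence, on $C^1$ domains compactly contained in $D\setminus\{z\}$. This is justified by mollification.

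The extension of $\mv$ by zero is divergence free in $\R^2\setminus\{z\}$, and hence has no flux around $z$. So there is a stream function $u\in C(\R^2\setminus\{z\})\cap C^1(\overline D\setminus\{z\})$ with
\begin{equation*}
\mv=\nabla^\perp u=(-\partial_2u,\partial_1u)\quad\text{in }D\setminus\{z\},\qquad u=0\quad\text{outside }D.
\end{equation*}
Replacing $\mv$ by $-\mv$ changes neither $P$ nor $\mF$, so we assume that $u$ is positive somewhere. For $C^2$ flows, statements like the next one are in \cite[Section 2]{HN}.

\begin{proposition}\label{pro1}
The following properties hold.
\begin{itemize}
\item[(1)] There is $M\in(0,+\infty]$ such that $0<u<M$ in $D\setminus\{z\}$ and $u(x)\to M$ as $x\to z$. We set $u(z)=M$.
\item[(2)] For $0<t<M$, the set $\gamma_t=\{u=t\}$ is a $C^1$ Jordan curve with interior $E_t=\{u>t\}$. The sets $E_t$ shrink to $z$ as $t\to M$.
\item[(3)] There is a locally absolutely continuous function $\mathcal B$ on $(0,M)$ such that $P+\frac12|\mv|^2=\mathcal B(u)$. With $f=-\mathcal B'$, we have $\Delta u+f(u)=0$ a.e. in $D\setminus\{z\}$.
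\item[(4)] The circulation $\Gamma(t)=\int_{\gamma_t}|\mv|\dH$ is bounded on $(0,t_0]$ for each $t_0<M$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\nabla u\ne0$, the function $u$ has no local extremum in $D\setminus\{z\}$.

(1) The integral in \eqref{H} bounds the oscillation of $u$ on $\partial B_r(z)$. So there are radii $r_k\downarrow0$ such that the minimum $\mu_k$ and the maximum $M_k$ of $u$ on $\partial B_{r_k}(z)$ satisfy $M_k-\mu_k\to0$. We have
\begin{equation*}
\min\{0,\mu_k\}<u<\max\{0,M_k\}\quad\text{in }D\setminus\overline{B_{r_k}(z)} .
\end{equation*}
Take $x_0$ with $u(x_0)>0$. For large $k$ we get $M_k>u(x_0)$, hence $\mu_k>0$ and $0<u<M_k$ in this set. Thus $M_k$ eventually increases to a limit $M$, and $\mu_k\to M$. Between two consecutive circles, $u\ge\min\{\mu_k,\mu_{k+1}\}$. This proves (1).

(2) By (1), $\gamma_t$ is a nonempty compact $C^1$ curve in $D\setminus\{z\}$, hence a finite union of disjoint Jordan curves. Each of them surrounds $z$, since otherwise $u$ would have an extremum inside it. Two of them would bound a ring containing an extremum, so there is only one. The remaining assertions follow from (1).

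(3) For smooth $u$ one has $\nabla\cdot(\mv\otimes\mv)=\frac12\nabla|\mv|^2-\omega\nabla u$. By mollification this also holds for $u\in C^1$ with $\Delta u=\omega\in L^1_{\rm loc}$. Therefore
\begin{equation*}
\nabla\big(P+\tfrac12|\mv|^2\big)=\omega\nabla u ,
\end{equation*}
and $P+\frac12|\mv|^2\in W^{1,1}_{\rm loc}(D\setminus\{z\})$. Near any point, $(u,x_1)$ or $(u,x_2)$ is a system of $C^1$ coordinates, in which this function does not depend on the second variable. It is thus locally an absolutely continuous function of $u$. Since each $\gamma_t$ is connected, the local functions define a single function $\mathcal B$. The chain rule gives $\omega=\mathcal B'(u)$ a.e.

(4) For $t<t_0$ we have $\Gamma(t)=\Gamma(t_0)-\int_{\{t<u<t_0\}}\omega\d x$. Now use Definition \ref{def}(iii).
\end{proof}

On $\gamma_t$ we write $\mn=(n_1,n_2)=-\nabla u/|\nabla u|$.

\begin{proposition}\label{pro2}
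For every $t\in(0,M)$,
\begin{equation}\label{F1}
\mF=\frac12\int_{\gamma_t}|\mv|^2\,\mn\dH .
\end{equation}
Moreover, there is an absolute constant $C$ such that, if $\overline{B_r(z)}\subset D$, then
\begin{equation}\label{F2}
|\mF|\le\frac Cr\int_{B_r(z)\setminus B_{r/2}(z)}|\mv|^2\d x .
\end{equation}
\end{proposition}

\begin{proof}
The tensor $T=\mv\otimes\mv+P\,\mathrm{Id}$ is continuous and divergence free in $D\setminus\{z\}$. So the circle in \eqref{force} may be replaced by $\gamma_t$. There $\mv\cdot\mn=0$ and $P=\mathcal B(t)-\frac12|\mv|^2$. Since $\int_{\gamma_t}\mn\dH=0$, we obtain \eqref{F1}.

Fix a smooth function $\chi_0$ equal to $1$ near $[0,1/2]$ and to $0$ near $[1,\infty)$. For a unit vector $\me$, let $l$ be the affine function with $l(z)=0$ and $\nabla^\perp l=\me$, and put $\mathbf X=\nabla^\perp\big(\chi_0(|x-z|/r)\,l\big)$. Then $\nabla\cdot\mathbf X=0$, $|\nabla\mathbf X|\le C/r$, and $\mathbf X=\me$ on $\partial B_{r/2}(z)$. Integrating by parts on the annulus $A=B_r(z)\setminus B_{r/2}(z)$, we get
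\begin{equation*}
\mF\cdot\me=\int_AT:\nabla\mathbf X\d x=\int_A(\mv\otimes\mv):\nabla\mathbf X\d x ,
\end{equation*}
and \eqref{F2} follows.
\end{proof}

\section{A monotonicity formula}\label{s3}

\subsection{An inequality for chords}

Let $w\in C^1_c(\R^2)$ be nonnegative. A \emph{chord} of $w$ at level $t>0$ is an open segment, with endpoints $p\ne q$, such that $w(p)=w(q)=t$ and $w>t$ on the segment. The chord is \emph{regular} if $\nabla w\cdot(q-p)\ne0$ at both endpoints. It is \emph{balanced} if the gradients at its endpoints are mirror images of each other, that is,
\begin{equation}\label{bal}
\nabla w(q)=\nabla w(p)-2\,\frac{\nabla w(p)\cdot(q-p)}{|q-p|^2}\,(q-p).
\end{equation}
This is the relation used by Brock \cite{Bro1} to define local symmetry. We use the same words for the stream function $u$ at levels $t\in(0,M)$.

Write a horizontal chord as $I=(a,b)\times\{y\}$, and put $m_I=(a+b)/2$. A point $x$ with $\partial_1w(x)\ne0$ is an endpoint of exactly one horizontal chord $I$, and we set $m(x)=m_I$. The other endpoint is a semicontinuous function of $x$ on each of the sets $\{\pm\partial_1w>0\}$, so $m$ is a Borel function. It will always be multiplied by a factor that vanishes where $\partial_1w=0$.

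By the implicit function theorem, a regular horizontal chord belongs to a $C^1$ family of regular chords
\begin{equation}\label{family}
I(\sigma)=(a(\sigma),b(\sigma))\times\{y\}\quad\text{at level }t,\qquad\sigma=(t,y)\in N,
\end{equation}
where $N\subset\R^2$ is a small disk. Here $\nabla a$ and $\nabla b$ are the values of $(1,-\partial_2w)/\partial_1w$ at the two endpoints. Writing $m(\sigma)=m_{I(\sigma)}$, we conclude that
\begin{equation}\label{bal2}
I(\sigma)\text{ is balanced}\quad\Longleftrightarrow\quad\nabla m(\sigma)=0 .
\end{equation}

\begin{lemma}\label{le1}
Let $w\in C^1_c(\R^2)$ be nonnegative with $\Delta w\in L^1(\R^2)$, and let $\phi\in C^1(\R)$ be bounded and nondecreasing.
\begin{itemize}
\item[(1)] Let $g$ be a Borel function with $g\,\partial_1w\in L^1(\R^2)$ which takes equal values at the two endpoints of each horizontal chord. Then $\int_{\R^2}g\,\phi(m)\,\partial_1w\d x=0$.
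\item[(2)] We have
\begin{equation}\label{ineq}
\int_{\R^2}\Delta w\;\phi(m)\,\partial_1w\d x\ge0 .
\end{equation}
\item[(3)] If equality holds in \eqref{ineq}, then every regular horizontal chord $I$ with $\phi'(m_I)>0$ is balanced.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu$ be the image of the measure $(\partial_1w)_+\d x$ under the map which sends $x$ to the horizontal chord with left endpoint $x$. It is a finite Borel measure on the set of triples $(a,b,y)$. Fix $y$. By Sard's theorem in one variable, for a.e. $t>0$ there are finitely many chords at level $t$ and height $y$, all regular, and their endpoints are exactly the solutions of $w(\cdot,y)=t$. The one-dimensional area formula then gives
\begin{equation}\label{nu}
\int h\d\nu=\int_\R\int_0^\infty\sum_Ih(I)\d t\d y\qquad(h\ge0\text{ Borel}),
\end{equation}
where the sum runs over these chords. It also gives, whenever $g\,\partial_1w\in L^1$,
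\begin{equation}\label{area}
\int_{\R^2}g\,\phi(m)\,\partial_1w\d x=\int\phi(m_I)\big(g(a,y)-g(b,y)\big)\d\nu(I).
\end{equation}
This proves (1).

Let $G$ be the standard Gaussian density on $\R$. Put $G_\ve(s)=\ve^{-1}G(s/\ve)$, $K_\ve(x)=G_\ve(x_1)G_\ve(x_2)$ and $\Psi(s)=\int_0^sG$. Since $K_\ve$ is the heat kernel at time $\ve^2/2$ and $\Delta w\in L^1$, we have $2\ve^{-2}(K_\ve*w-w)\to\Delta w$ in $L^1$ as $\ve\to0$. By (1) with $g=w$, the left side of \eqref{ineq} is the limit of
\begin{equation*}
\Lambda_\ve=\frac2{\ve^2}\int_{\R^2}(K_\ve*w)\,\phi(m)\,\partial_1w\d x .
\end{equation*}
The layer cake formula and \eqref{nu} yield
\begin{equation*}
K_\ve*w(x)=\int G_\ve(x_2-y')\int_{a'}^{b'}G_\ve(x_1-s)\d s\d\nu(I'),\qquad I'=(a',b')\times\{y'\}.
\end{equation*}
Inserting this in \eqref{area}, we find
\begin{equation*}
\Lambda_\ve=\frac2{\ve^2}\iint\phi(m_I)\,G_\ve(y-y')\,S_\ve(I,I')\d\nu(I)\d\nu(I'),
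\end{equation*}
where
\begin{equation*}
S_\ve(I,I')=\Psi\Big(\frac{a-a'}\ve\Big)+\Psi\Big(\frac{b-b'}\ve\Big)-\Psi\Big(\frac{a-b'}\ve\Big)-\Psi\Big(\frac{b-a'}\ve\Big).
\end{equation*}
As $\Psi$ is odd, $S_\ve$ is antisymmetric. Hence
\begin{equation}\label{sym}
\Lambda_\ve=\frac1{\ve^2}\iint\big(\phi(m_I)-\phi(m_{I'})\big)\,G_\ve(y-y')\,S_\ve(I,I')\d\nu(I)\d\nu(I').
\end{equation}
If $\lambda$ and $\lambda'$ are the half-lengths of $I$ and $I'$, and $d=m_I-m_{I'}$, then
\begin{equation*}
S_\ve(I,I')=\int_{|\lambda-\lambda'|}^{\lambda+\lambda'}\big(G_\ve(d-s)-G_\ve(d+s)\big)\d s ,
\end{equation*}
which has the sign of $d$. So the integrand in \eqref{sym} is nonnegative, and (2) follows.

For (3), take a family \eqref{family}. By \eqref{nu}, we obtain a lower bound for $\Lambda_\ve$ by keeping only the pairs $I(\sigma)$, $I(\sigma')$ in \eqref{sym} and integrating with respect to $\mathrm d\sigma\d\sigma'$. Substitute $\sigma'=\sigma-\ve\eta$ with $\eta=(\eta_1,\eta_2)$. As $\ve\to0$, the last two values of $\Psi$ in $S_\ve$ tend to $-1/2$ and $1/2$, and cancel. Fatou's lemma gives
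\begin{equation*}
\lim_{\ve\to0}\Lambda_\ve\ge\int_N\int_{\R^2}\phi'(m)\,(\nabla m\cdot\eta)\,\big[\Psi(\nabla a\cdot\eta)+\Psi(\nabla b\cdot\eta)\big]\,G(\eta_2)\d\eta\d\sigma .
\end{equation*}
Since $\Psi$ is odd and strictly increasing, the bracket has the sign of $(\nabla a+\nabla b)\cdot\eta=2\nabla m\cdot\eta$. The integrand is therefore continuous, nonnegative, and positive wherever $\phi'(m)\nabla m\cdot\eta\ne0$. Equality in \eqref{ineq} forces $\phi'(m)\nabla m=0$ in $N$, and \eqref{bal2} gives (3).
\end{proof}

\subsection{Monotonicity along the streamlines}

From now on $m$ refers to the chords of $u$. For $0<t<M$ define
\begin{equation}\label{J}
J_\phi(t)=\int_{\gamma_t}\phi(m)\,|\mv|^2\,n_1\dH=-\int_{\gamma_t}\phi(m)\,\partial_1u\;|\mv|\dH .
\end{equation}
This function is measurable, and it is locally bounded by Proposition \ref{pro1}(4).

\begin{proposition}\label{pro3}
Let $\phi\in C^1(\R)$ be bounded and nondecreasing.
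\begin{itemize}
\item[(1)] $J_\phi$ agrees a.e. on $(0,M)$ with a nondecreasing function.
\item[(2)] If $J_\phi$ is a.e. constant, then every regular horizontal chord $I$ of $u$ with $\phi'(m_I)>0$ is balanced.
\item[(3)] $\int_{\gamma_t}\phi(m)\,n_1\dH=0$ for a.e. $t$.
\item[(4)] If $\phi$ is constant near $z_1$, then $J_\phi(t)=2\phi(z_1)F_1$ for all $t$ close to $M$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $0<t_1<t_2<M$, and let $\zeta\in C^1(\R)$ be positive on $(t_1,t_2)$ and zero elsewhere. Put $w=\int_0^u\zeta(\tau)\d\tau$. This function vanishes near $\partial D$ and is constant near $z$. So $w\in C^1_c(\R^2)$, and
\begin{equation*}
\nabla w=\zeta(u)\nabla u,\qquad\Delta w=\zeta'(u)|\nabla u|^2-\zeta(u)f(u)\in L^1(\R^2).
\end{equation*}
The chords of $w$ are exactly the chords of $u$ with level in $(t_1,t_2)$. Such a chord is regular, or balanced, for $w$ if and only if it is so for $u$.

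By Lemma \ref{le1}(1), the term $\zeta(u)f(u)$ does not contribute to \eqref{ineq}. The coarea formula now gives
\begin{equation}\label{mono}
0\le\int_{\R^2}\Delta w\;\phi(m)\,\partial_1w\d x=-\frac12\int_0^M(\zeta^2)'(t)\,J_\phi(t)\d t .
\end{equation}
Let $t_1,t_2$ be Lebesgue points of $J_\phi$. Choose $\zeta=1$ on $[t_1+h,t_2-h]$ with $|\zeta'|\le C/h$, and let $h\to0$. We get $J_\phi(t_1)\le J_\phi(t_2)$, which is (1). If $J_\phi$ is a.e. constant, then equality holds in \eqref{mono} for every $\zeta$, and Lemma \ref{le1}(3) gives (2).

Lemma \ref{le1}(1) with $g=1$ gives $\int_0^M\zeta(t)\int_{\gamma_t}\phi(m)n_1\dH\d t=0$ for every $\zeta$ as above. This implies (3). Finally, for $t$ close to $M$ all chords at level $t$ lie in a small disk around $z$. Then $\phi(m)=\phi(z_1)$ on $\gamma_t$, and (4) follows from \eqref{F1}.
\end{proof}

\subsection{The case of equality}

Call $\phi\in C^1(\R)$ \emph{admissible} if it is bounded, nondecreasing, constant near $z_1$, and $\phi(0)=0$. Everything above may be applied after any rotation of the coordinate axes. The geometric part of the next lemma is a simple case of \cite[Theorem 6.1]{Bro1}; we give a direct proof.

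\begin{lemma}\label{le2}
Suppose that, after every rotation of the axes, $J_\phi$ is a.e. constant for every admissible $\phi$. Then $D$ is a disk centered at $z$, and $u$ is a function of $|x-z|$.
\end{lemma}

\begin{proof}
Suppose that some regular horizontal chord is not balanced. By \eqref{bal2}, $\nabla m\neq0$ at this chord, so there is a nearby unbalanced regular chord $I$ with $m_I\ne z_1$. There is an admissible $\phi$ with $\phi'(m_I)>0$, which contradicts Proposition \ref{pro3}(2). Rotating the axes, we see that all regular chords of $u$ are balanced.

Fix $t\in(0,M)$ and $q_0\in\gamma_t$. By Sard's theorem, there is a unit vector $\me$ with $\me\cdot\nabla u(q_0)>0$ which is not a critical value of the map $x\mapsto(x-q_0)/|x-q_0|$ on $\gamma_t\setminus\{q_0\}$. The ray from $q_0$ in the direction $\me$ enters $E_t$, and first returns to $\gamma_t$ transversally, at a point $p$. Thus $p$ and $q_0$ are the endpoints of a regular chord. The same is true of $p$ and $q$ for all $q\in\gamma_t$ near $q_0$. Put
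\begin{equation*}
k(x)=\frac{\nabla u(p)\cdot(x-p)}{|x-p|^2}.
\end{equation*}
Then \eqref{bal} says that $\nabla u(q)=|q-p|^2\nabla k(q)$. So $k$ is constant along $\gamma_t$ near $q_0$, and this constant is positive. The positive level sets of $k$ are circles through $p$. Hence $\gamma_t$ is a circular arc near each of its points. Being a Jordan curve, it is a circle.

Let $c(t)$ be its center. Every horizontal chord at level $t$ is regular and has $m_I=c_1(t)$, so \eqref{bal2} shows that $c_1$ is constant. Likewise $c_2$ is constant. The concentric disks $E_t$ shrink to $z$, and their union is $D$. This proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{th1}, \ref{th3} and \ref{th4}}\label{s4}

\subsection{Proof of Theorem \ref{th3}}

Let $\phi$ be admissible. We claim that
\begin{equation}\label{wall}
\sup_{\gamma_t}|\phi(m)\,\partial_1u|\to0\quad\text{as }t\to0 .
\end{equation}
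By compactness, it suffices to consider points $x^k\in D$ tending to some $p\in\partial D$. If $\partial_1u(p)=0$, there is nothing to prove. Otherwise $p_1\ne0$, because $\nabla u(p)$ is normal to $\partial D$. Suppose that $p_1>0$, the other case being symmetric. As $u>0$ in $D$, we have $\partial_1u<0$ in $D\cap B_\varrho(p)$ for some $\varrho>0$.

For large $k$, the point $x^k$ is therefore the right endpoint of its chord. The left endpoint $\tilde x^k$ satisfies $\partial_1u(\tilde x^k)\ge0$, so it lies outside $B_\varrho(p)$. Since $u(\tilde x^k)=u(x^k)\to0$, each limit point of $\tilde x^k$ is a point of $\partial D\setminus\{p\}$ at height $p_2$. The only such point is $(-p_1,p_2)$. Hence $m(x^k)\to0$ and $\phi(m(x^k))\to0$, which proves \eqref{wall}.

By \eqref{J}, \eqref{wall} and Proposition \ref{pro1}(4), we have $J_\phi(t)\to0$ as $t\to0$. Parts (1) and (4) of Proposition \ref{pro3} then give
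\begin{equation}\label{key}
0\le J_\phi(t)\le2\phi(z_1)F_1\quad\text{for a.e. }t\in(0,M).
\end{equation}
This holds after every rotation of the axes.

If $z=0$, the right side of \eqref{key} vanishes, and Lemma \ref{le2} shows that $u$ is radial. Thus $\mv$ is circular, and $\mF=0$ by \eqref{F1}. This proves (a).

Let $z\ne0$. If $\mF$ were zero, \eqref{key} and Lemma \ref{le2} would show that $z$ is the center of $D$. So $\mF\ne0$. When $z_1>0$, there is an admissible $\phi$ with $\phi(z_1)>0$, and \eqref{key} gives $F_1\ge0$. By rotation, $\mF\cdot\me\ge0$ for every $\me$ with $z\cdot\me>0$. Hence $\mF$ is a positive multiple of $z$. \qed

\subsection{Proof of Theorem \ref{th1}}

By the Cauchy--Schwarz inequality, for each small $r$ there is $\varrho\in(r/2,r)$ such that
\begin{equation*}
\int_{\partial B_\varrho(z)}|\mv|\dH\le C\Big(\int_{B_r(z)\setminus B_{r/2}(z)}|\mv|^2\d x\Big)^{1/2}.
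\end{equation*}
So \eqref{G} implies \eqref{H}. By \eqref{F2}, it also implies $\mF=0$. Theorem \ref{th3} now shows that $z=0$ and that $\mv$ is circular. \qed

\subsection{Proof of Theorem \ref{th4}}

Let $\phi\in C^1(\R)$ be bounded and nondecreasing. By Proposition \ref{pro3}(3), for a.e. $t$,
\begin{equation*}
|J_\phi(t)|=\Big|\int_{\gamma_t}\phi(m)\big(|\mv|^2-c^2\big)n_1\dH\Big|\le\|\phi\|_\infty\,\Gamma(t)\,\sup_{\gamma_t}\frac{\big||\mv|^2-c^2\big|}{|\mv|}.
\end{equation*}
The right side tends to $0$ as $t\to0$, whether $c>0$ or $c=0$. For $\phi\equiv1$ we have $J_\phi\equiv2F_1$ by \eqref{F1}, so $F_1=0$. For admissible $\phi$, parts (1) and (4) of Proposition \ref{pro3} then give $J_\phi=0$ a.e. The same holds after every rotation, and Lemma \ref{le2} applies. \qed

\section{Proof of Theorem \ref{th2}}\label{s5}

We identify $\R^2$ with $\mathbb C$. After a dilation and a rotation, $D$ is the unit disk and $z\in(0,1)$. Near $z$, the flow will come from an equation with the nonlinearity $|\tau|^{-3}$. Non-radial singular solutions of equations with negative powers are also constructed, near the singular point, in the study of MEMS models; see \cite{LZ} and its references.

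\subsection{The setting}

Let $\delta>0$ be small, and put $\ell=\ln(1/\delta)$ and $\mathbb T=\R/2\pi\mathbb Z$. We use the coordinates
\begin{equation}\label{coord}
x=\frac{z+\delta e^{-s+i\theta}}{1+z\delta e^{-s+i\theta}},\qquad(s,\theta)\in[-\ell,\infty)\times\mathbb T,
\end{equation}
on $\overline D\setminus\{z\}$. The wall is $\{s=-\ell\}$, and
\begin{equation}\label{metric}
|\mathrm dx|^2=\delta^2(1-z^2)^2e^{-2s}\rho_\delta\,(\mathrm ds^2+\mathrm d\theta^2),\qquad\rho_\delta=|1+z\delta e^{-s+i\theta}|^{-4}.
\end{equation}
In this section $\nabla$ and $\Delta$ act on $(s,\theta)$, unless they carry the subscript $x$.

Fix $U\in C^\infty(\R)$ with $U'>0$ and $U''\le0$, such that
\begin{equation*}
U'(s)=1\quad\text{for }s\le1,\qquad U(s)=-e^{-s/2}\quad\text{for }s\ge2 .
\end{equation*}
Define $f\in C^\infty((-\infty,0))$ by $f(U(s))=-e^{2s}U''(s)$. Then $f\ge0$, and
\begin{equation*}
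f(\tau)=0\quad\text{for }\tau\le U(1),\qquad f(\tau)=\tfrac14|\tau|^{-3}\quad\text{for }-e^{-1}\le\tau<0 .
\end{equation*}
We look for a solution, close to $U$ and constant on the wall, of
\begin{equation}\label{V}
\Delta V+e^{-2s}\rho_\delta f(V)=0 .
\end{equation}

For $\beta\in\R$ let $g_\beta(\theta)=\big(\sqrt{1+\beta^2}+\beta\cos\theta\big)^{1/2}$. The function $q=g_\beta^2$ satisfies $2qq''-(q')^2+q^2=1$, which is equivalent to
\begin{equation}\label{kepler}
g_\beta''+\tfrac14g_\beta=\tfrac14g_\beta^{-3}.
\end{equation}
So for large $s$, the function $-e^{-s/2}g_\beta(\theta)$ solves \eqref{V} with $\rho_\delta$ replaced by $1$. These are the homogeneous flows mentioned in the introduction. Fix a smooth function $\chi$ with $\chi=0$ for $s\le2$ and $\chi=1$ for $s\ge3$. Our ansatz is
\begin{equation}\label{ansatz}
V=U(s)+\chi(s)e^{-s/2}\big(1-g_\beta(\theta)\big)+\varphi(s,\theta).
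\end{equation}

We first work on $Z=(0,\infty)\times\mathbb T$. For $j=0,2$, let $X^j$ be the space of functions $\varphi=\sum_{k\ge0}\varphi_k(s)\cos k\theta$ with $e^s\varphi\in H^j(Z)$, normed by $\|e^s\varphi\|_{H^j}$. By the Sobolev embedding,
\begin{equation}\label{emb}
|\varphi|\le Ce^{-s}\|\varphi\|_{X^2}.
\end{equation}
Let $X_\partial$ be the space of even functions in $H^{1/2}(\mathbb T)$ with mean zero. The wall will be taken into account through the boundary operator
\begin{equation*}
\mathcal R_\delta\varphi=\sum_{k\ge1}\Big(\varphi_k'(0)-k\,\frac{1+\delta^{2k}}{1-\delta^{2k}}\,\varphi_k(0)\Big)\cos k\theta .
\end{equation*}
It is bounded from $X^2$ to $X_\partial$ and depends smoothly on $\delta\in(-1/2,1/2)$.

\subsection{The linearized problem}

Put $W=e^{-2s}f'(U)$, $L=\Delta+W$ and $\xi=-\frac12\chi(s)e^{-s/2}\cos\theta$. We have $W=3/4$ for $s\ge2$, so $L\xi$ has compact support. Differentiating $U''+e^{-2s}f(U)=0$, we see that $Y=e^sU'>0$ satisfies
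\begin{equation}\label{Y}
Y''=(1-W)Y,\qquad Y(0)=Y'(0)=1,\qquad Y=\tfrac12e^{s/2}\quad\text{for }s\ge2 .
\end{equation}

\begin{lemma}\label{le3}
The map $(\beta,\varphi)\mapsto\big(L(\beta\xi+\varphi),\mathcal R_0\varphi\big)$ is an isomorphism from $\R\times X^2$ onto $X^0\times X_\partial$.
\end{lemma}

\begin{proof}
The map is bounded. The operator $\mathcal R_0$ is onto, since it sends $-\sum_{k\ge1}\frac{b_k}{3k}e^{-2ks}\cos k\theta$ to $\sum_{k\ge1}b_k\cos k\theta$. It is thus enough to show that, for each $h\in X^0$, the problem
\begin{equation*}
L(\beta\xi+\varphi)=h,\qquad\mathcal R_0\varphi=0
\end{equation*}
has exactly one solution. We treat the Fourier modes separately.

\emph{The modes $k=0,1$.} Consider the equation $y''+(W-k^2)y=h_k$ on $(0,\infty)$. For $s\ge2$ it has constant coefficients, with characteristic roots $\pm i\sqrt3/2$ if $k=0$ and $\pm1/2$ if $k=1$. All of them have real part larger than $-1$. So there is exactly one solution $y_k$ with $e^sy_k\in H^2(0,\infty)$. Indeed, for $s\ge2$ it is
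\begin{equation*}
y_k(s)=\int_0^\infty\mathcal E_k(\tau)\,h_k(s+\tau)\d\tau,\qquad\mathcal E_0(\tau)=\tfrac2{\sqrt3}\sin\tfrac{\sqrt3\,\tau}2,\quad\mathcal E_1(\tau)=2\sinh\tfrac\tau2,
\end{equation*}
the required bound follows from Young's inequality, and the linear equation extends $y_k$ to $[0,2]$. There is no boundary condition on the mode $0$, so $\varphi_0=y_0$.

Let $Y_-$ be the solution of $y''=(1-W)y$ which equals $e^{-s/2}$ for $s\ge2$. For given $\beta$, the first mode of $\beta\xi+\varphi$ must be $y_1-\frac\beta2Y_-$. By \eqref{Y}, the number $Y_-'(0)-Y_-(0)$ is the Wronskian $YY_-'-Y'Y_-=-1/2$, which is not zero. So the condition $\varphi_1'(0)=\varphi_1(0)$ determines $\beta$ uniquely.

\emph{The modes $k\ge2$.} Put $\eta=e^s\varphi_k$. The equation and the condition $\varphi_k'(0)=k\varphi_k(0)$ are equivalent to $Q_k(\eta,\psi)=-\int_0^\infty e^sh_k\psi\d s$ for all $\psi\in H^1(0,\infty)$, where
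\begin{equation*}
Q_k(\eta,\psi)=\int_0^\infty\big[(\eta'-\eta)(\psi'+\psi)+(k^2-W)\eta\psi\big]\d s+k\eta(0)\psi(0).
\end{equation*}
Using \eqref{Y} and integrating by parts, we find
\begin{equation*}
Q_k(\eta,\eta)=\int_0^\infty Y^2\big((\eta/Y)'\big)^2\d s+(k^2-2)\|\eta\|_2^2+(k-1)\eta(0)^2\ge(k^2-2)\|\eta\|_2^2 .
\end{equation*}
We also have $Q_k(\eta,\eta)\ge\|\eta'\|_2^2-\|W\|_\infty\|\eta\|_2^2$. Hence $Q_k(\eta,\eta)\ge c_0(\|\eta'\|_2^2+k^2\|\eta\|_2^2)$, with $c_0>0$ independent of $k$. The Lax--Milgram theorem gives a unique solution. Together with the equation, the coercivity gives
\begin{equation*}
k^2\|\eta\|_2+k\|\eta'\|_2+\|\eta''\|_2\le C\|e^sh_k\|_2 ,
\end{equation*}
with $C$ independent of $k$. Summing the squares over $k$, we obtain $\varphi\in X^2$.
\end{proof}

\subsection{Construction of the flow}

\emph{Step 1. Solution on $Z$.} With $V$ as in \eqref{ansatz}, define
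\begin{equation*}
\mathcal N(\delta,\beta,\varphi)=\big(\Delta V+e^{-2s}\rho_\delta f(V),\ \mathcal R_\delta\varphi\big)
\end{equation*}
for $(\delta,\beta,\varphi)$ near $0$ in $\R\times\R\times X^2$. We check that $\mathcal N$ is of class $C^1$ with values in $X^0\times X_\partial$. On $0<s<3$ this follows from \eqref{emb} and the smoothness of $f$. On $s\ge3$ we have $-e^{-1}<V<0$, and by \eqref{kepler} the first component of $\mathcal N$ equals
\begin{equation}\label{tail}
\Delta\varphi+\frac14e^{-s/2}(\rho_\delta-1)\big(g_\beta-e^{s/2}\varphi\big)^{-3}+\frac34\,\varphi\int_0^1\big(g_\beta-\tau e^{s/2}\varphi\big)^{-4}\d\tau .
\end{equation}
The function $\rho_\delta-1$ and its derivatives in $\delta$ are $O(e^{-s})$, and $\varphi\mapsto e^{s/2}\varphi$ is bounded from $X^2$ to $L^\infty$. So each of the last two terms is the product of a smooth $X^0$-valued map and a smooth $L^\infty$-valued map.

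We have $\mathcal N(0,0,0)=0$. Since $\partial_\beta g_\beta=\frac12\cos\theta$ at $\beta=0$, the derivative of $\mathcal N$ in $(\beta,\varphi)$ at the origin is the isomorphism of Lemma \ref{le3}. By the implicit function theorem, for small $\delta>0$ there is a solution of $\mathcal N(\delta,\beta,\varphi)=0$ with
\begin{equation*}
|\beta|+\|\varphi\|_{X^2}\le C\delta .
\end{equation*}
In Steps 1 and 2, $C$ does not depend on $\delta$. The equation, \eqref{emb} and \eqref{tail} give $|\varphi|+|\Delta\varphi|\le C\delta e^{-s}$ in $Z$. By interior gradient estimates,
\begin{equation}\label{grad1}
|\nabla\varphi|\le C\delta e^{-s}\quad\text{for }s\ge1/4 .
\end{equation}

\emph{Step 2. Extension to the wall.} For $0<s<1/2$ we have $V<U(1)$, so $f(V)=0$ and $\varphi$ is harmonic there. For $-\ell\le s\le0$, define $V$ by \eqref{ansatz} with
\begin{equation*}
\varphi(s,\theta)=\varphi_0(0)+\varphi_0'(0)\,s+\sum_{k\ge1}\varphi_k(0)\,\frac{\sinh k(s+\ell)}{\sinh k\ell}\cos k\theta .
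\end{equation*}
Since $\coth k\ell=(1+\delta^{2k})/(1-\delta^{2k})$, the condition $\mathcal R_\delta\varphi=0$ says that the normal derivatives match at $s=0$. So $\varphi$ is harmonic for $-\ell<s<1/2$, and $V$ equals a constant $V_*$ on $\{s=-\ell\}$.

The harmonic function $\varphi-\varphi_0(0)-\varphi_0'(0)s$ vanishes on $\{s=-\ell\}$ and is $O(\delta)$ for $0\le s\le1/2$. By the maximum principle, it is $O(\delta)$ for $-\ell\le s\le1/2$. Odd reflection across $\{s=-\ell\}$ and interior estimates show that $\varphi$ is smooth up to the wall, and that $|\nabla\varphi|\le C\delta$ for $-\ell\le s\le1/4$. Together with \eqref{grad1} and $|\beta|\le C\delta$, this gives
\begin{equation}\label{grad2}
|\nabla(V-U)|\le C\delta\,U'(s)\quad\text{for all }s\ge-\ell .
\end{equation}
Fix $\delta$ so small that $C\delta\le1/2$. Then $\partial_sV>0$. In particular $V<U(1)$ and $f(V)=0$ for $s\le0$. Thus \eqref{V} holds on the whole of $[-\ell,\infty)\times\mathbb T$, and $V$ is smooth by elliptic regularity.

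\emph{Step 3. Conclusion.} Define $u(x)=V(s,\theta)-V_*$ through \eqref{coord}. Then $u\in C^\infty(\overline D\setminus\{z\})$ and $u=0$ on $\partial D$. By \eqref{metric} and \eqref{V},
\begin{equation*}
\Delta_xu+\tilde f(u)=0,\qquad\tilde f(\tau)=\frac{f(\tau+V_*)}{\delta^2(1-z^2)^2}\ge0 .
\end{equation*}
So $\mv=\nabla_x^\perp u$ is tangent to $\partial D$ and solves \eqref{euler} in $D\setminus\{z\}$, with $P=-\frac12|\mv|^2-\int_0^u\tilde f(\tau)\d\tau$.

Up to constants depending on $\delta$ and $z$, the distance $|x-z|$ is comparable to $e^{-s}$. By \eqref{metric} and \eqref{grad2}, $|\mv|$ is comparable to $e^sU'(s)$, hence to $|x-z|^{-1/2}$. As $|V|$ is comparable to $e^{-s/2}$, we also have
\begin{equation*}
0\le-\omega=\tilde f(u)\le C|x-z|^{-3/2}.
\end{equation*}
Finally, $u$ extends continuously to $z$ and attains its maximum only there. Since $z\ne0$, the function $u$ is not radial, and $\mv$ is not circular about the origin. \qed

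\end{document}
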